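\documentclass{article}
\usepackage{amsmath,amssymb,latexsym}
\usepackage[margin=1.1in]{geometry}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\qed}{\hphantom{.}\hfill $\Box$\medbreak}
\newcommand{\proof}{\noindent{\bf Proof \ }}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}
\newtheorem{construction}[theorem]{Construction}

\begin{document}

\title{A Short Construction of Optimal $(m,n,4,2)$\\ Optical Orthogonal Signature Pattern Codes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Optical orthogonal signature pattern codes (OOSPCs) separate the users of an optical network that transmits images. Chen, Ji and Li obtained optimal $(m,n,4,2)$-OOSPCs from $S$-cyclic Steiner quadruple systems by combining Piotrowski's theorem with several product constructions. We replace all of these by two explicit constructions. They show that the gap between the Johnson bound and the largest code does not grow on passing from a subgroup of even order to a finite abelian group, provided that the index is odd and there is an $S$-cyclic SQS$(2p)$ for each of its prime divisors $p$. The main theorem of Chen, Ji and Li then follows by naming a subgroup. We also give short proofs for their other infinite families, and correct the parameter range of one of them.

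\medskip
\noindent{\bf Keywords}: Abelian group, $G$-design, packing design, Steiner quadruple system, optical orthogonal signature pattern code.
\end{abstract}

\section{Introduction}

In spatial optical code division multiple access \cite{Kitayama}, each user encodes an image with a two-dimensional $(0,1)$ pattern. The patterns must remain distinguishable under horizontal and vertical shifts. Recording the positions of the ones leads to the following definition.

An $(m,n,w,\lambda)$ {\em optical orthogonal signature pattern code} (OOSPC) is a set of $w$-subsets of $\ZZ_m\times\ZZ_n$, called {\em codewords}, such that
\begin{equation}\label{corr}
|X\cap(Y+a)|\le\lambda
\end{equation}
for all codewords $X,Y$ and all $a\in\ZZ_m\times\ZZ_n$, unless $X=Y$ and $a=0$. For $m=1$ it is an $(n,w,\lambda)$ {\em optical orthogonal code} (OOC). A code is {\em optimal} if it has as many codewords as possible. For $\lambda=2$ the Johnson bound \cite{Johnson} limits their number to
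\begin{equation}\label{johnson}
\left\lfloor\frac1w\left\lfloor\frac{v-1}{w-1}\left\lfloor\frac{v-2}{w-2}\right\rfloor\right\rfloor\right\rfloor,\qquad v=mn.
\end{equation}
We write $J(v)$ for this number when $w=4$.

A {\em Steiner quadruple system} SQS$(v)$ is a family of quadruples ({\em blocks}) of a $v$-set that covers each triple exactly once. Its order satisfies $v\equiv2,4\pmod6$. An SQS on $\ZZ_v$ is {\em $S$-cyclic} if it is invariant under translation and the negative of each block is a translate of that block. Sawa \cite{Sawa} used such systems to find the first infinite family of optimal $(m,n,4,2)$-OOSPCs. Chen, Ji and Li \cite{CJL} found many more, and their main theorem \cite[Theorem 6.5]{CJL} is the following.

\begin{theorem}\label{main}
Let $m,n,g$ be odd and let $\epsilon\in\{1,2\}$. Suppose that an $S$-cyclic SQS$(2p)$ exists for every prime $p$ dividing $mn$, and that some $(2^\epsilon g,4,2)$-OOC has $J(2^\epsilon g)$ codewords. Then there are an $(m,2^\epsilon ng,4,2)$-OOSPC and an $(mg,2^\epsilon n,4,2)$-OOSPC with $J(2^\epsilon mng)$ codewords. In particular, both are optimal.
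\end{theorem}

The proof in \cite{CJL} first obtains $S$-cyclic systems of orders $2^\epsilon m$ and $2^\epsilon n$ from a theorem of Piotrowski \cite{Piotrowski}. It then applies three product constructions for auxiliary $G^*$-designs. Munemasa and Sawa \cite{MS} and Ji and Lu \cite{JL} extended Piotrowski's theorem to abelian groups, and further OOSPCs were found in \cite{CJL2} from one-factors of K\"ohler graphs. Recently Liu and Feng \cite{LF} constructed an $S$-cyclic SQS$(2p)$ for every prime $p\equiv1\pmod4$; for other orders they rely on the reductions just mentioned. Chee \cite{Chee} showed that the Johnson bound is attained asymptotically for all $m$ and $n$.

We prove Theorem \ref{main} from the definitions. The idea is to pass from a subgroup of prime index to the whole group, and not to require the new blocks to be symmetric. All blocks can then be written down, and no side condition has to be carried from one step to the next. The outcome, Theorem \ref{transfer}, holds for every Sylow $2$-subgroup. It therefore also contains \cite[Theorem 6.13]{CJL}, which was proved there with $s$-fan designs.

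Section 2 sets up the notation and the upper bounds. Sections 3 and 4 give the two constructions and prove Theorem \ref{main}; they use nothing from Section 2 beyond Lemma \ref{fill}. Section 5 treats rotational quadruple systems. Section 6 derives the infinite families of \cite{CJL}, which are collected in Table I, and Section 7 compares the two approaches.

\section{Combinatorial characterization}

In this section we restate the problem in an arbitrary finite abelian group $A$.

A family of quadruples of $A$ is {\em strictly invariant} if it is closed under translation and no block is fixed by a nonzero translation. It is a {\em packing} if no triple lies in two blocks. For $w=4$ and $\lambda=2$, condition (\ref{corr}) says precisely that the codewords are orbit representatives ({\em base blocks}) of a strictly invariant packing \cite{Sawa}. Let $\Theta(A)$ be the largest number of base blocks of such a packing, and put
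$$\Delta(A)=J(|A|)-\Theta(A)\ge0.$$
The stabilizer of a $k$-subset of $A$ has order dividing $k$. So a quadruple with a nontrivial stabilizer is fixed by an involution, and a triple with a nontrivial stabilizer is a coset of a subgroup of order $3$.

For a subgroup $H$ of $A$, a $G(A,H)$ {\em design} is a strictly invariant packing which covers exactly those triples that are not contained in a coset of $H$. These are the relative $G$-designs of \cite{CJL}. They are used through the standard filling argument.

\begin{lemma}\label{fill}
If $|H|$ is even and a $G(A,H)$ design exists, then $\Delta(A)\le\Delta(H)$.
\end{lemma}

\proof Put $f(v)=(v-1)(v-2)/24$, so that $J(v)=\lfloor f(v)\rfloor$ for even $v$. Counting triples shows that the design has $f(|A|)-f(|H|)$ base blocks. This is an integer, so it equals $J(|A|)-J(|H|)$. Add the $\Theta(H)$ base blocks of a largest strictly invariant packing of $H$. \qed

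The upper bounds of \cite{Sawa} and \cite[Lemma 2.3]{CJL} follow from one count, which uses the parity argument of the latter.

\begin{lemma}\label{bound}
Let $v=|A|$. Then $\Delta(A)\ge1$ if $v\equiv0\pmod{24}$, or if $v\equiv12,18\pmod{24}$ and $A$ contains $\ZZ_3\times\ZZ_3$.
\end{lemma}

\proof Let $A$ have $t$ subgroups of order $3$, and take a strictly invariant packing. No coset of such a subgroup $\langle d\rangle$ lies in a block $X$, since it would also lie in $X+d$. As $v$ is even, the pair $\{0,d\}$ lies in an even number of uncovered triples. Hence it lies in an uncovered triple other than $\langle d\rangle$, and the orbit of this triple has length $v$. A triple has at most three differences up to sign, so at least $\lceil t/3\rceil$ such orbits are uncovered, in addition to the $tv/3$ cosets. Thus
$$24\,\Theta(A)\le(v-1)(v-2)-2t-6\lceil t/3\rceil.$$
For $v\equiv0,12,18\pmod{24}$ we have $(v-1)(v-2)-24J(v)=2,14,8$, respectively. The amount subtracted above is at least $8$ if $t\ge1$ and at least $20$ if $t\ge4$. \qed

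The next example is Witt's inversive plane \cite{Witt} in affine form. It gives \cite[Theorem 2.6]{CJL}.

\begin{example}\label{circles}
For each prime $p$ there is a $(p,p,p+1,2)$-OOSPC attaining $(\ref{johnson})$. There is also a translation invariant SQS on $(\ZZ_3\times\ZZ_3)\cup\{\infty\}$ in which every affine line forms a block with $\infty$.
\end{example}

\proof Identify $\ZZ_p\times\ZZ_p$ with $GF(p^2)$, and let $N$ be the norm to $GF(p)$. For $r\in GF(p)\setminus\{0\}$, the circle $N(x-c)=r$ has $p+1$ points. It meets a line $\{a+tb:t\in GF(p)\}$ at most twice, since its equation is quadratic in $t$ with leading coefficient $N(b)\ne0$. Subtracting equations shows that the common points of two circles with different centers are collinear. So the circles with center $0$ form a code of size $p-1$, which is the value of (\ref{johnson}). For $p=3$, the $18$ circles and the $12$ lines extended by $\infty$ cover $120=\binom{10}{3}$ different triples. \qed

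\section{Construction of $G(A,H)$ designs via $S$-cyclic SQSs}

In this section we treat subgroups of prime index in groups of twice odd order.

Call an odd prime {\em good} if it divides the order of some $S$-cyclic SQS. A {\em progression} is a triple $\{x,y,y'\}$ with $2x=y+y'$, and $x$ is its {\em middle}. A {\em trapezoid} is a quadruple $\{x,x',y,y'\}$ with $x+x'=y+y'$. In $\ZZ_p$ with $p\ge5$, a progression has only one middle, and a trapezoid splits in only one way into two pairs with equal sums. The following known lemma (see \cite[Sections 2 and 3]{LF}) is our only use of $S$-cyclic systems.

\begin{lemma}\label{core}
Let $p$ be good. Then $p\equiv1\pmod4$, and there is a translation invariant family $\E$ of trapezoids in $\ZZ_p$ which covers no progression and covers every other triple exactly once.
\end{lemma}

\proof Take an $S$-cyclic SQS$(v)$ with $p\mid v$. Then $v$ is even and $p\ge5$. Regard $\ZZ_p$ as a subgroup of $\ZZ_v$, and let $\E$ consist of the blocks inside $\ZZ_p$.

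A reflection $x\mapsto c-x$ of $\ZZ_v$ fixes either no point or two points $y$ and $y+v/2$. Every block is preserved by some reflection, so it is a trapezoid or has the form $\{y,y+v/2,y+u,y-u\}$. A triple of $\ZZ_p$ in a block of the latter form omits $y$ or $y+v/2$, and so is a progression. Hence the block through any other triple of $\ZZ_p$ is a trapezoid, and its fourth point lies in $\ZZ_p$.

Now take a progression in $\ZZ_p$ with middle $y$. The map $x\mapsto2y-x$ is an automorphism of the system which preserves this triple, so it fixes the fourth point of its block. That point is therefore $y+v/2\notin\ZZ_p$.

Finally, $4|\E|=\binom p3-\binom p2=p(p-1)(p-5)/6$, which forces $p\equiv1\pmod4$. \qed

In Constructions \ref{base} and \ref{double}, $H$ is a subgroup of $A$ of even order whose index is a good prime $p$. We write $\bar x$ for the image of $x$ in $A/H=\ZZ_p$, and
$$A=P\oplus B,\qquad H=P\oplus K,$$
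where $P$ is the Sylow $2$-subgroup, $B$ has odd order and $K=B\cap H$. We fix an involution $h\in P$. A pair whose difference lies in $B$ can be written as $\{a+u,a-u\}$ with $u\in B$, where $a$ is unique and $u$ is unique up to sign.

For $K=\{0\}$ the next construction is the classical one of K\"ohler \cite{Kohler}; see \cite{GG} and \cite[Section 2]{LF}. Blocks of type (2) also occur in the product constructions of \cite{FCJ08,CJL}.

\begin{construction}\label{base}
If $P=\{0,h\}$, then a $G(A,H)$ design exists.
\end{construction}

\proof Take all translates of the following quadruples:
\begin{itemize}
\item[(1)] the trapezoids in $B$ whose image in $\ZZ_p$ belongs to $\E$;
\item[(2)] the trapezoids $\{x,x',y,y'\}$ in $B$ with $x+x'=y+y'$ and $\bar x=\bar x'\ne\bar y$;
\item[(3)] $\{0,h,u,-u\}$, where $u\in B\setminus K$;
\item[(4)] $\{u,-u,h+w,h-w\}$, where $u,w\in B\setminus\{0\}$ are not both in $K$ and $w\ne\pm u$.
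\end{itemize}
No block has three points in a coset of $H$. No block is fixed by $h$, the only involution, since it would have to be of type (4) with $w=\pm u$. Let $T$ be a triple not contained in a coset of $H$.

Suppose first that $T$ lies in a coset of $B$, say $T\subset B$. Among such triples, type (4) covers none and type (3) covers exactly the progressions, each once. Types (1) and (2) cover no progression. For (1) this follows from Lemma \ref{core}. For (2), the image in $\ZZ_p$ shows that a progression would have ends $y,y'$ and middle $x$ or $x'$, which gives $x=x'$. If $T$ is not a progression, exactly one of the following cases occurs, and in each the block is forced.
\begin{itemize}
\item The image of $T$ is a triple but not a progression. It lies in one member of $\E$, which determines the labeling $T=\{x,y,y'\}$ such that adding $y+y'-x$ gives a block of type (1).
\item The image of $T=\{x,y,y'\}$ is a progression with middle $\bar x$. Adding $y+y'-x$, which differs from $x$, gives a block of type (2).
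\item $T=\{x,x',y\}$ with $\bar x=\bar x'\ne\bar y$. Adding $x+x'-y$ gives a block of type (2).
\end{itemize}

Otherwise $T=\{a+u,a-u,a+h+w\}$, where $u,w\in B$ are not both in $K$ and $u\ne0$. Triples of this form have $w\in\{0,\pm u\}$ in blocks of type (3), and $w\notin\{0,\pm u\}$ in blocks of type (4). So $T$ again lies in exactly one block. Its fourth point is $a$ if $w=0$, is $a+3w$ if $w=\pm u$, and is $a+h-w$ otherwise. \qed

\section{Construction of $G(A,H)$ designs by doubling}

In this section we enlarge the Sylow $2$-subgroup by a factor of $2$ at a time. As in the classical doubling of an SQS \cite{Hanani}, each new block joins a pair in one half to a pair in the other. The task is to match the pairs in a strictly invariant way. Blocks like those in (d) and (e) below appear in \cite[Construction 4.1 and Example 2.4]{CJL}.

\begin{construction}\label{double}
Let $A_0$ be a subgroup of index $2$ in $A$ containing $h$. If a $G(A_0,H\cap A_0)$ design exists, then so does a $G(A,H)$ design.
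\end{construction}

\proof Put $C=A\setminus A_0$, and note that $B\subset A_0$. The given design and its translate on $C$ deal with the triples inside $A_0$ or $C$. Any other triple consists of a pair in one of these sets, its {\em base}, and a point in the other, its {\em apex}. We sort these triples by the difference $\pm d\in A_0$ of the base, and cover those that are not contained in a coset of $H$.

\medskip
(a) {\em $d\in K\cup\{h\}$; or $d\in B\setminus K$, and the apex is congruent modulo $H$ to the midpoint of the base.} Take all translates of
$$\{u,-u,c+k,c-k\}\quad\mbox{and}\quad\{u,-u,c,c+h\},\qquad u\in B\setminus K,\ \ c\in P\cap C,\ \ k\in K\setminus\{0\}.$$
All their triples are of the stated kinds. A triple of the second kind is $\{a+u,a-u,a+c+k\}$ with unique $c\in P\cap C$ and $k\in K$. Its fourth point is $a+c-k$ if $k\ne0$, and $a+c+h$ if $k=0$. A triple of the first kind has base $\{a+k,a-k\}$ or $\{a,a+h\}$ and apex $y\notin a+H$. Its fourth point is $y-2u$, where $u$ is the $B$-component of $y-a$.

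\medskip
The next three cases use one family. For $d,e\in A_0$ of order greater than $2$ and $S\subset C$, let $\F(d,e,S)$ consist of all translates of
$$\{0,\ d,\ s,\ s+e\},\qquad s\in S.$$
The triples in these blocks are the translates of
\begin{equation}\label{list}
\{0,d,y\}\ \mbox{ with }y\in S\mbox{ or }y\in S+e,\qquad\quad \{0,e,y\}\ \mbox{ with }y\in-S\mbox{ or }y\in d-S.
\end{equation}
Since $2d\ne0$, a triple with base difference $\pm d$ has exactly one translate of the form $\{0,d,y\}$ with $y\in C$, and likewise for $e$. So it suffices to check that each required $y$ occurs once in (\ref{list}), and that no other does. Below we use one representative of each class $\pm d$.

\medskip
(b) {\em $d\in B\setminus K$, with the apexes not treated in} (a). Recall that $p\equiv1\pmod4$. Take $\F(d,d,S)$ with
$$S=\{s\in C:\ \bar s=t\bar d\mbox{ for some }t\in\{1,3,5,\ldots,(p-3)/2\}\}.$$
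The numbers $t$, $t+1$, $-t$, $1-t$ run once through the integers from $-(p-3)/2$ to $(p-1)/2$, that is, through all residues modulo $p$ except $1/2$. Hence $S$, $S+d$, $-S$, $d-S$ partition $\{y\in C:2\bar y\ne\bar d\}$, as required.

\medskip
(c) {\em $d\notin H$ has even order.} Let $\delta\ne0$ be the $P$-component of $d$. Translation by $\delta$ permutes the cosets of $B$ in $C$ in cycles of even length. Taking alternate cosets in each cycle gives a union $S_\delta$ of cosets of $B$ such that $S_\delta$ and $S_\delta+\delta$ partition $C$.

The set $\delta+(B\setminus K)$ has $(p-1)|K|\equiv0\pmod4$ elements, and it is either equal to or disjoint from its negative. It therefore represents an even number of classes $\pm d$. For one $\delta$ from each class $\pm\delta$, split these classes into pairs. For each pair, with representatives $d,e\in\delta+B$, take $\F(d,e,S_\delta)$. The sets $S_\delta$ and $S_\delta+e$ partition $C$, and so do $-S_\delta$ and $d-S_\delta$.

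\medskip
(d) {\em $d\in H$ has even order greater than $2$.} Define $\delta$ and $S_\delta$ as in (c). Take $\F(d,d,S)$ with
$$S=\{s\in S_\delta:\ \bar s\in\{1,2,\ldots,(p-1)/2\}\}.$$
Since $\bar d=0$, the sets $S$, $S+d$, $-S$, $d-S$ partition $C\setminus H$.

\medskip
(e) {\em $d\ne h$ is an involution.} These involutions of $A_0$ fall into pairs $\{d,d+h\}$. For each pair take all translates of $\{0,d,s,s+d+h\}$, $s\in C\setminus H$. A triple with apex $y$ and base difference $d$ is completed only by $y+d+h$, and one with base difference $d+h$ only by $y+d$.

\medskip
Every required triple is now covered once, and no other triple is covered. Suppose that an involution $j$ fixes a new block. Then $j$ fixes each of its two pairs or exchanges them. In both cases the pairs have the same difference up to sign, so the block is a translate of some $\{0,d,s,s+d\}$ from (b) or (d). There $2d\ne0$, so $j$ exchanges the pairs and $j=s$. But $s\notin H$, whereas $j\in P\subset H$. Hence the design is strictly invariant. \qed

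\begin{theorem}\label{transfer}
Let $H$ be a subgroup of even order of a finite abelian group $A$. If every prime dividing $|A:H|$ is good, then $\Delta(A)\le\Delta(H)$.
\end{theorem}

\proof There is a chain of subgroups from $H$ to $A$ with prime indices, so we may assume that $|A:H|=p$ is prime. Choose subgroups $\langle h\rangle\oplus B=A_1<A_2<\cdots<A_r=A$, each of index $2$ in the next. Each contains $B$, so $|A_i:H\cap A_i|=p$. Construction \ref{base} gives a $G(A_1,H\cap A_1)$ design, and repeated use of Construction \ref{double} gives a $G(A,H)$ design. Apply Lemma \ref{fill}. \qed

\noindent{\bf Proof of Theorem \ref{main}\ } Both $\ZZ_m\times\ZZ_{2^\epsilon ng}$ and $\ZZ_{mg}\times\ZZ_{2^\epsilon n}$ contain a subgroup $H\cong\ZZ_g\times\ZZ_{2^\epsilon}\cong\ZZ_{2^\epsilon g}$ of index $mn$. By hypothesis $\Delta(H)=0$ and every prime dividing $mn$ is good. Apply Theorem \ref{transfer}. \qed

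{\bf Remark}: For $\epsilon=1$ this proof needs no doubling. For $\epsilon=2$ it needs only cases (a)--(c), since (d) and (e) are empty when $P=\ZZ_4$.

\medskip
A variant of the doubling replaces the list of $48$ base blocks in \cite[Lemma 6.8]{CJL}.

\begin{example}\label{ex36}
$\Delta(\ZZ_3\times\ZZ_{12})\le\Delta(\ZZ_3\times\ZZ_6)$.
\end{example}

\proof Let $A=P\oplus B$ with $P=H=\langle c\rangle\cong\ZZ_4$, $B=\ZZ_3\times\ZZ_3$ and $K=\{0\}$. Let $h=2c$ and $A_0=\langle h\rangle\oplus B\cong\ZZ_3\times\ZZ_6$. Cases (a) and (c) above apply unchanged, because $|B\setminus K|=8$ is divisible by $4$. In place of (b), take the translates of $\{u,-u,c+w,c-w\}$ with $u,w\in B\setminus\{0\}$. They cover the triples $\{a+u,a-u,a\pm c+w\}$ with $w\ne0$ once each. No block is fixed by $h$, the only involution.

Of the $\binom{18}{2}=153$ orbits of triples meeting both $A_0$ and $A\setminus A_0$, we have covered all but the orbit of $\{0,c,2c\}$. This takes $38=J(36)-J(18)$ base blocks. Add a largest strictly invariant packing of $A_0$. \qed

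\section{Constructions via rotational SQSs}

In this section we prepare for the remaining families of \cite{CJL}. The constructions are instances of Hartman's fundamental construction \cite{Hartman}, as used in \cite{FCJ08,FCJ09,CJL}. We only shorten their verification by stating them for quotient groups.

\begin{lemma}\label{lift}
Let $\pi:A\to Q$ be a surjective homomorphism. Let $Y=\{y_1,y_2,y_3,y_4\}\subset Q$ satisfy $|Y\cap(Y+q)|\le2$ for all $q\ne0$, and choose $a_i\in\pi^{-1}(y_i)$. Then the quadruples
$$\{x+a_1,\ x+a_2+k,\ x+a_3+l,\ x+a_4+k+l\},\qquad x\in A,\ \ k,l\in\ker\pi,$$
form a strictly invariant packing. It covers exactly the triples whose image is a triple in a translate of $Y$.
\end{lemma}

\proof The image of such a triple determines the translate of $Y$, and hence the positions of its three points. Any three of $x$, $x+k$, $x+l$, $x+k+l$ can be prescribed in a coset of $\ker\pi$, and they determine $x,k,l$. A translation fixing a block fixes its image, so it lies in $\ker\pi$ and fixes each point of the block. \qed

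Call a finite abelian group $Q$ {\em rotational} if $Q\cup\{\infty\}$ carries an SQS invariant under the translations of $Q$, which fix $\infty$. Then $v=|Q|\equiv1,3\pmod6$. As $v$ is odd, the blocks avoiding $\infty$ form a strictly invariant packing. It has $(v-1)(v-3)/24=J(v)$ base blocks, so $\Delta(Q)=0$.

A {\em line} is a triple of $Q$ that forms a block with $\infty$. Every pair of $Q$ lies in exactly one line. Every coset of a subgroup of order $3$ is a line, because that subgroup fixes the fourth point of its block.

\begin{construction}\label{product}
If $Q$ and $R$ are rotational, then so is $Q\times R$.
\end{construction}

\proof We may assume that both groups are nontrivial. Call $(Q,R)$ {\em compatible} if $(Q\times R)\cup\{\infty\}$ carries an invariant SQS with subsystems on $(Q\times\{0\})\cup\{\infty\}$ and $(\{0\}\times R)\cup\{\infty\}$. This relation is symmetric, and $(\ZZ_3,\ZZ_3)$ is compatible by Example \ref{circles}. We claim that if $Q$ is rotational and $(\ZZ_3,R)$ is compatible, then so is $(Q,R)$. One application shows that $(R,\ZZ_3)$ is compatible, and a second completes the proof.

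Let $\D$ be the system for $(\ZZ_3,R)$. Choose a line $T$ from each orbit of lines of $Q$, and a bijection $\ZZ_3\to T$, of the form $i\mapsto q+id$ if $T$ is a coset $q+\langle d\rangle$. Use it to copy $\D$ onto $(T\times R)\cup\{\infty\}$. The copy is invariant under the stabilizer of $T\times R$, so translation places exactly one copy over every line. The copies over the lines through a point $q$ induce the same subsystem on $(\{q\}\times R)\cup\{\infty\}$, and we take its blocks once. Finally, lift the base blocks avoiding $\infty$ from $Q$ to $Q\times R$ by Lemma \ref{lift}, with $a_i=(y_i,0)$.

Project a triple to $Q$, ignoring $\infty$. If the image is a point, the triple is covered once, in the subsystem over that point. If the image is a pair or a line, it is covered once, in the copy over the unique line containing the image. Otherwise it is covered once, by a lifted block. Every block of the system on $Q\cup\{\infty\}$ reappears on $(Q\times\{0\})\cup\{\infty\}$, so both subsystems are present. \qed

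\begin{construction}\label{rot}
Let $\ZZ_m$ be rotational, and let $\pi:A\to\ZZ_m$ be a surjective homomorphism with cyclic kernel of order $g$. Let $L$ be the preimage of the subgroup of order $\gcd(3,m)$. If a $G(\ZZ_{3g},3\ZZ_{3g})$ design exists, then so does a $G(A,L)$ design.
\end{construction}

\proof Let $\gamma$ generate the kernel. From each orbit of lines with trivial stabilizer choose a line $T=\{\pi(a_0),\pi(a_1),\pi(a_2)\}$. Copy the given design onto $\pi^{-1}(T)$ by $3x+i\mapsto a_i+x\gamma$ $(i=0,1,2)$, and take all translates. This places one copy over each such line. A translation fixing one of these blocks fixes its line, so it lies in the kernel and is then zero. These blocks cover once each triple whose image has at least two points and lies in a line with trivial stabilizer. Lemma \ref{lift} covers the triples whose image lies in no line. What remains is exactly the set of triples inside cosets of $L$. \qed

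\section{Families of optimal $(m,n,4,2)$-OOSPCs}

In this section we derive the infinite families of \cite{CJL}. Let $W$ be the set of all products of good primes, including $1$. The first result is \cite[Theorem 6.13]{CJL}, freed from its restrictions $r\in\{2,4\}$ and $8\mid g$.

\begin{theorem}\label{second}
Let $m,n\in W$ and let $rg$ be even. If some $(r,g,4,2)$-OOSPC has $J(rg)$ codewords, then an optimal $(rm,gn,4,2)$-OOSPC has $J(rgmn)$ codewords. If $24\mid rg$, the same holds with $J-1$ in place of $J$.
\end{theorem}

\proof Apply Theorem \ref{transfer} with $H\cong\ZZ_r\times\ZZ_g$, and use Lemma \ref{bound} for the second statement. \qed

The explicit families need starting designs. We use the following published ones, each of which is also an input in \cite{CJL} and is taken here as quoted there. Put
$$U=\{4^r-1:r\ge1\}\cup\{1,27,33,39,51,87,123,183\}.$$
Let $V$ be the set of all products of primes congruent to $7$ modulo $12$, numbers $2^r-1$ with $r$ odd, and the numbers $25$, $37$, $61$, $73$, $109$, $157$, $181$, $229$, $277$. Let
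$$M=\{uv:u\in U,\ v\in V\}\cup\{21^ru:\ r\ge0,\ u\in\{3,15,21,27,33,39,51,57,63,75,87,93\}\}.$$

\begin{lemma}\label{known}\mbox{}
\begin{itemize}
\item[\rm(i)] {\rm\cite{BE,LJ}} The primes $p\equiv5\pmod{12}$ below $1500000$ and $p\equiv1\pmod4$ below $10^5$ are good.
\item[\rm(ii)] {\rm\cite{FCJ09}} $\ZZ_m$ is rotational for every $m\in M$.
\item[\rm(iii)] {\rm\cite{CC,FCJ08}} $\Delta(\ZZ_{2g})=0$ for odd $g\le49$, $g\ne33$; $\Delta(\ZZ_{4g})=0$ for odd $g\le13$, $g\ne3$; and $\Delta(\ZZ_{12})=\Delta(\ZZ_{24})=1$.
\item[\rm(iv)] {\rm\cite{Sawa}} $\Delta(\ZZ_2\times\ZZ_8)=0$ and $\Delta(\ZZ_3\times\ZZ_6)\le1$.
\item[\rm(v)] {\rm\cite{FCJ08}} A $G(\ZZ_{2g},2\ZZ_{2g})$ design exists if $8\mid g$, and a $G(\ZZ_{3g},3\ZZ_{3g})$ design exists if $12\mid g$.
\end{itemize}
\end{lemma}

By (i), our set $W$ contains the set $W$ of \cite{CJL}. Starting from $\ZZ_{24}$ and $\ZZ_{36}$, part (v) and Lemma \ref{fill} give
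\begin{equation}\label{cyc}
\Delta(\ZZ_{2^a3^b})\le1\quad(a\ge3,\ b\ge1),\qquad\qquad\Delta(\ZZ_{4\cdot3^b})=0\quad(b\ge2).
\end{equation}
One more small group is needed. The design is that of \cite[Example 3.5]{CJL}.

\begin{example}\label{ex32}
$\Delta(\ZZ_4\times\ZZ_8)=0$.
\end{example}

\proof Call the sets $\{i\}\times\ZZ_8$ rows. Copy a $G(\ZZ_{16},2\ZZ_{16})$ design onto rows $0$ and $1$ by $2x+i\mapsto(i,x)$. Its translates are strictly invariant and cover once each triple meeting exactly two cyclically consecutive rows. In $\ZZ_4\times\ZZ_2$, the translates of $Y=\{(0,0),(1,0),(2,0),(3,1)\}$ are the graphs of the eight maps $\ZZ_4\to\ZZ_2$ with odd sum. So lifting $Y$ by Lemma \ref{lift} covers once each triple meeting three rows. Together these blocks form a $G(\ZZ_4\times\ZZ_8,2\ZZ_4\times\ZZ_8)$ design. Apply Lemmas \ref{fill} and \ref{known}(iv). \qed

\begin{table}[ht]
\centering
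{\footnotesize Table I\\ Optimal OOSPCs ($J$ is the Johnson bound for the given parameters)}

\medskip
\small
\begin{tabular}{|c|c|c|c|c|}
\hline
Row & Parameters & Conditions & Size & In \cite{CJL}\\ \hline
1 & $(p,p,p+1,2)$ & $p$ prime & $J$ & 2.6\\ \hline
2 & $(m,2ng,4,2)$, $(mg,2n,4,2)$ & $m,n\in W$; $g\le49$ odd, $g\ne33$ & $J$ & 6.7\\ \hline
3 & $(m,4ng,4,2)$, $(mg,4n,4,2)$ & $m,n\in W$; $g\le13$ odd, $g\ne3$ & $J$ & 6.7\\ \hline
4 & $(3m,bn,4,2)$ & $m,n\in W$; $b\in\{6,12\}$ & $J-1$ & 6.9\\ \hline
5 & $(m,2^a3^bn,4,2)$ & $m,n\in W$; $a\ge3$, $b\ge1$ & $J-1$ & 6.12\\ \hline
6 & $(2^\epsilon m,8n,4,2)$ & $m,n\in W$; $\epsilon\in\{1,2\}$ & $J$ & 6.14\\ \hline
7 & $(m,n,4,2)$ & $m,n\in M$ & $J$ & 6.16\\ \hline
8 & $(m,4\cdot3^{a+2}5^bn,4,2)$ & $m,n\in M$; $m\equiv1\ ({\rm mod}\ 6)$; $a,b\ge0$ & $J$ & 6.19\\ \hline
9 & $(m,4n,4,2)$ & $m,n\in M$; $m\equiv n\equiv3\ ({\rm mod}\ 6)$ & $J-1$ & 6.20\\ \hline
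10 & $(m,2^{a+2}3^{b+1}n,4,2)$ & $m\in M$; $m\equiv1\ ({\rm mod}\ 6)$; & $J-1$ & 6.21\\
 & & $n\in W$; $a\ge1$, $b\ge0$ & & \\ \hline
\end{tabular}
\end{table}

\begin{theorem}\label{table}
For each row of Table I, an optimal OOSPC with the given parameters has the stated size.
\end{theorem}

\proof Row 1 is Example \ref{circles}, and row 7 follows from Construction \ref{product}. In rows 4, 5, 9 and 10, Lemma \ref{bound} gives $\Delta\ge1$; for row 4, note that $mn\equiv1\pmod4$. It remains to bound $\Delta$ from above.

For rows 2--6, apply Theorem \ref{transfer} to the respective subgroups
$$\ZZ_{2g},\qquad\ZZ_{4g},\qquad\ZZ_3\times\ZZ_b,\qquad\ZZ_{2^a3^b},\qquad\ZZ_{2^\epsilon}\times\ZZ_8,$$
each of index $mn$. Their values of $\Delta$ are at most $0,0,1,1,0$, by Lemma \ref{known}, (\ref{cyc}), and Examples \ref{ex36} and \ref{ex32}.

For rows 8--10 we combine Construction \ref{rot} with Lemmas \ref{fill} and \ref{known}(v). In row 8 put $g=4\cdot3^{a+2}5^b$. Projecting onto $\ZZ_m$ and then onto $\ZZ_n$ gives
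$$\Delta(\ZZ_m\times\ZZ_{gn})\le\Delta(\ZZ_{gn})\le\Delta(\ZZ_{g\gcd(3,n)}).$$
The last term is $0$ by Theorem \ref{transfer} and (\ref{cyc}), since $5$ is good. In row 9 the same two projections give
$$\Delta(\ZZ_m\times\ZZ_{4n})\le\Delta(\ZZ_3\times\ZZ_{4n})=\Delta(\ZZ_n\times\ZZ_{12})\le\Delta(\ZZ_3\times\ZZ_{12})\le1.$$
In row 10 put $g=2^{a+2}3^{b+1}$. Projection onto $\ZZ_m$ and Theorem \ref{transfer} give
\begin{equation}\label{last}
\Delta(\ZZ_m\times\ZZ_{gn})\le\Delta(\ZZ_{gn})\le\Delta(\ZZ_g),
\end{equation}
which is at most $1$ by (\ref{cyc}). \qed

{\bf Remark}: Row 5 is stated in \cite{CJL} only for $a\ge4$. Row 10 is printed there for $a\ge0$, but it appeals to the upper bound for orders divisible by $24$, which requires $a\ge1$. Inequality (\ref{last}) still holds for $a=0$. For $a=0$ and $b\ge1$ it shows, with (\ref{cyc}), that the optimal size is $J$ and not $J-1$. For $a=b=0$ it gives a code of size $J-1$; neither our argument nor that of \cite{CJL} decides in general whether this is optimal.

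\section{Concluding remark}

Our proof of Theorem \ref{main} consists of Lemmas \ref{fill} and \ref{core} and Constructions \ref{base} and \ref{double}, and it quotes no existence theorem. It dispenses with Piotrowski's theorem, with $G^*$-designs and with their three product constructions. For Theorem \ref{second} it also dispenses with $s$-fan designs and with the designs of Lemma \ref{known}(v). The explicit families rest on published starting designs, as they do in \cite{CJL}.

By Lemma \ref{core} and the theorem of Liu and Feng \cite{LF} quoted in Section 1, which we have not used, the good primes are exactly the primes congruent to $1$ modulo $4$. So $W$ is the set of all products of such primes, and Theorem \ref{transfer} applies whenever the index is such a product.

\end{document}
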